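\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathfrak T}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
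\newcommand{\rxrx}{R\rtimes R^\times}

\begin{document}

\title[Primitive ideals for arbitrary integral domains]{The primitive ideal space of the C*-algebra of\\ the affine semigroup of an arbitrary integral domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ideal lattice of the Toeplitz C*-algebra $\cT[R]$ of the affine semigroup $\rxrx$ for every integral domain $R$, and its primitive ideal space, with the Jacobson topology, for every countable one. This extends results of Echterhoff and Laca for rings of algebraic integers and of Li for a class of Krull domains. A primitive ideal is given by a quasi-orbit of pairs, each consisting of a filter of fractional ideals and an additive character, together with a character of a congruence subgroup. We characterize the rings for which the characters play no role and those for which $\cT[R]$ is simple. For an order in a global field, $\Prim\cT[R]$ is the power set of the set of primes of the normalization. We also compute it for semilocal orders, where the stabilizers do contribute, and for a family of affine surfaces, where it is a finite chain of any length at least three.
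\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an integral domain with field of fractions $K$, let $R^\times=R\setminus\{0\}$, and let $\cT[R]$ be the C*-algebra generated by the left regular representation of the affine semigroup $\rxrx$. For rings of algebraic integers this algebra was introduced by Cuntz, Deninger and Laca \cite{CDL}. In that case Echterhoff and Laca \cite[Theorem 3.6]{EL} identified $\Prim\cT[R]$ with the power set of the set of nonzero primes of $R$, in the power-cofinite topology. The aim of this paper is to describe the ideal structure of $\cT[R]$ with no hypothesis on $R$.

The closest earlier work is that of Li. He obtained a power set description for countable Krull domains having either infinitely many primes of height one or such a prime of infinite index \cite[Theorem 1.2]{Li}. He also proved that $\cT[R]$ is simple when $R$ is countable, is not a field, and contains an infinite field \cite[Theorem 1.4]{Li}. Bruce \cite[Theorem 7.1]{Bruce} extended the theorem of \cite{EL} in another direction, to congruence monoids in rings of algebraic integers. For nonmaximal orders, Laca and Sehnem \cite{LS} characterized the faithful representations and showed that Li's independence condition, which holds in all the cases above, always fails.

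As in \cite{EL,Li}, we realize $\cT[R]$ as a full corner of a crossed product $C_0(\Omega)\rtimes(K\rtimes K^*)$. For a general ring there is no adelic model for $\Omega$, and the action need not be essentially free. For $R=\Z_{(p)}$, for example, $\Omega$ has an isolated point with stabilizer $R\rtimes R^*$. Christensen and Neshveyev have described the primitive spectra of amenable \'etale groupoids whose isotropy is abelian \cite{CN1}, of local polynomial growth \cite{CN2}, or essentially central \cite{CN3}, but our metabelian stabilizers are in general of none of these kinds. In \S2 we adapt the method of \cite{CN1} to characters of subgroups of the stabilizers, and we combine it with a duality argument that can be applied first to $K$ and then to $K^*$.

The main result is Theorem \ref{main} in \S3. It attaches a primitive ideal to each triple consisting of a prime filter of fractional ideals, a character of the intersection of the filter, and a character of $K^*$. Every ideal of $\cT[R]$ is an intersection of these, and we give an exact criterion for one of them to contain an intersection of others. For countable $R$ they are all the primitive ideals, and we determine when two triples give the same one.

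In \S4 we show that the characters play no role precisely when $(R:R_F)=0$ for certain semilocal localizations $R_F$ (Theorem \ref{free}), and we decide when $\cT[R]$ is simple (Corollary \ref{simple}). Theorem \ref{explicit} computes $\Prim\cT[R]$ in closed form for a class of rings containing all Krull domains other than fields, all orders in global fields, and their semilocalizations. For an order the answer is again a power set, but of the primes of the \emph{maximal} order. Example \ref{chain} shows that a power set is the wrong answer already for affine surfaces over finite fields.

\section{Induced primitive ideals of crossed products by discrete groups}

Ideals in C*-algebras are closed and two-sided. Let $G$ be a discrete amenable group acting on a locally compact Hausdorff space $\Omega$, and write $u_g$ for the canonical unitary multipliers of $C_0(\Omega)\rtimes G$.

A \emph{datum} is a triple $d=(\omega,S,\psi)$, where $\omega\in\Omega$, $S$ is a subgroup of the stabilizer $G_\omega$, and $\psi\colon S\to\T$ is a homomorphism. The induced representation $\pi_d$ acts on the Hilbert space spanned by unit vectors $[g]$, $g\in G$, where $[gs]=\psi(s)[g]$ for $s\in S$ and different cosets give orthogonal vectors. It is defined by
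\[
\pi_d(f)[g]=f(g\omega)[g],\qquad \pi_d(u_h)[g]=[hg].
\]
The vector state $\varphi_d$ of $[e]$ sends $fu_g$ to $f(\omega)\psi(g)$ if $g\in S$, and to $0$ otherwise. The vector state of $[g]$ is $\varphi_{gd}$, where $gd=(g\omega,gSg^{-1},\psi(g^{-1}\cdot g))$. In particular $\ker\pi_{gd}=\ker\pi_d$.

We call $d$ \emph{sharp} if for each $g\in G_\omega\setminus S$ there is $s\in S$ with $g^{-1}sg\in S$ and $\psi(g^{-1}sg)\ne\psi(s)$. This is the classical condition of Shoda and Mackey.

\begin{lemma}\label{sharp}
If $d$ is sharp, then $\varphi_d$ is the only state $\varphi$ with $\varphi(f)=f(\omega)$ for $f\in C_0(\Omega)$ and $\varphi(u_s)=\psi(s)$ for $s\in S$. Consequently $\pi_d$ is irreducible.
\end{lemma}

\begin{proof}
The GNS vector $\xi$ of such a state is an eigenvector for $C_0(\Omega)$ and for each $u_s$. If $g\notin G_\omega$, then $u_g\xi$ is an eigenvector for $C_0(\Omega)$ with a different character. If $g\in G_\omega\setminus S$, it is an eigenvector for some $u_s$ with a different eigenvalue. In both cases $u_g\xi\perp\xi$, so $\varphi=\varphi_d$. The two conditions define a face of the state space, so $\varphi_d$ is pure.
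\end{proof}

When all the subgroups are full stabilizers, the next result is a case of the main theorem of \cite{CN1}, whose ideas we follow.

\begin{proposition}\label{closure}
Let $d=(\omega,S,\psi)$ be sharp and let $E$ be a $G$-invariant set of data. Then $\ker\pi_d\supseteq\bigcap_{d'\in E}\ker\pi_{d'}$ if and only if for every neighbourhood $U$ of $\omega$, every finite $T\subseteq S$ and every $\eps>0$ there is $(\omega',S',\psi')\in E$ with
\[
\omega'\in U\quad\text{and}\quad|\psi'(t)-\psi(t)|<\eps\ \text{ for all }t\in T\cap S'.
\]
\end{proposition}

\begin{proof}
Put $\fJ=\bigcap_{d'\in E}\ker\pi_{d'}$. Suppose the condition holds. It provides a net $d_i=(\omega_i,S_i,\psi_i)$ indexed by the triples $(U,T,\eps)$. After passing to a subnet, $\varphi_{d_i}$ converges weak* to some $\varphi$, and the indicator function of $S_i$ converges pointwise to that of a subgroup $S_\infty$. Then $\varphi$ is a state which vanishes on $\fJ$, restricts to evaluation at $\omega$, and satisfies $\varphi(u_t)=\psi(t)1_{S_\infty}(t)$ for $t\in S$.

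In the GNS representation of $\varphi$ the vectors $u_t\xi$, $t\in S$, span a subspace on which $C_0(\Omega)$ acts by evaluation at $\omega$. On this subspace $t\mapsto\overline{\psi(t)}u_t$ is the quasi-regular representation on $\ell^2(S/(S\cap S_\infty))$, which has almost invariant unit vectors because $S$ is amenable. By Lemma \ref{sharp} their vector states converge to $\varphi_d$. Hence $\varphi_d(\fJ)=0$, and so $\pi_d(\fJ)=0$.

Conversely, suppose $\pi_d(\fJ)=0$. Being pure, $\varphi_d$ is a weak* limit of vector states of the representations $\pi_{d'}$, $d'\in E$ \cite[\S3.4]{Dix}. Take $f\in C_c(U)$ with $0\le f\le1=f(\omega)$. For any $\delta>0$ we obtain $d'=(\omega',S',\psi')\in E$ and a unit vector $\xi$ with
\[
\langle\pi_{d'}(f)\xi,\xi\rangle>1-\delta,\qquad\|\pi_{d'}(u_t)\xi-\psi(t)\xi\|^2<\delta\quad(t\in T).
\]
Give $G/S'$ the probability measure $gS'\mapsto|\langle\xi,[g]\rangle|^2$. The cosets with $g\omega'\notin U$ have measure less than $\delta$. The operator $\pi_{d'}(u_t)$ permutes the lines $\mathbb C[g]$, and multiplies $[g]$ by $\psi'(g^{-1}tg)$ if $t\in gS'g^{-1}$. So the cosets with $t\in gS'g^{-1}$ and $|\psi'(g^{-1}tg)-\psi(t)|\ge\eps$ have measure less than $\delta/\eps^2$. If $\delta(1+|T|/\eps^2)<1$, some $gd'$ is as required.
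\end{proof}

Now let a discrete abelian group $\Lambda$ act on a C*-algebra $C$. We write $\fJ\mapsto\tau\fJ$ for the dual action of the compact group $\widehat\Lambda$ on the ideals of $C\rtimes\Lambda$. The following argument is of a familiar kind (compare \cite{GL}); we include it because we need it without separability.

\begin{lemma}\label{dual}
Let $P$ be a primitive ideal and $\fJ$ any ideal of $C\rtimes\Lambda$.
\begin{enumerate}
\item If $\fJ\cap C\subseteq P$, then $\tau\fJ\subseteq P$ for some $\tau\in\widehat\Lambda$.
\item Suppose $\fJ\cap C=P\cap C$. If $\fJ\supseteq P$, then $\fJ=P$. If $\fJ$ is primitive, then $\tau\fJ=P$ for some $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ideal $\bigcap_\tau\tau\fJ$ is invariant under the dual action. It therefore contains the Fourier coefficients of its elements and is generated by $\fJ\cap C$. Thus $P$ lies in the closure of $\widehat\Lambda\cdot\operatorname{hull}(\fJ)$. This set is closed, since $\widehat\Lambda$ is compact and acts continuously on the primitive ideal space.

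(2) The set $\{\tau:\tau P\subseteq P\}$ is a closed subsemigroup of a compact group, hence a subgroup. So $\tau P\subseteq P$ implies $\tau P=P$. If $\fJ\supseteq P$, then (1) gives $\tau P\subseteq\tau\fJ\subseteq P$, whence $\fJ=P$. If $\fJ$ is primitive, two applications of (1) give $\tau\tau'P\subseteq\tau\fJ\subseteq P$, whence $\tau\fJ=P$.
\end{proof}

\begin{corollary}\label{enough}
Let $\cS\subseteq\Prim(C\rtimes\Lambda)$ be $\widehat\Lambda$-invariant, and put $\cS_0=\{Q\cap C:Q\in\cS\}$.
\begin{enumerate}
\item If every invariant ideal of $C$ is an intersection of members of $\cS_0$, then every ideal of $C\rtimes\Lambda$ is an intersection of members of $\cS$.
\item If $C$ is separable and $\bigcap_{\lambda\in\Lambda}\lambda Q\in\cS_0$ for all $Q\in\Prim C$, then $\cS=\Prim(C\rtimes\Lambda)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $P\in\Prim(C\rtimes\Lambda)$, and let $\fJ$ be the intersection of the members of $\cS$ containing $P$. If $Q\in\cS$ contains $P\cap C$, then by Lemma \ref{dual}(1) some $\tau Q$ contains $P$, and $\tau Q\cap C=Q\cap C$. Under the hypothesis of (1) this gives $\fJ\cap C=P\cap C$, so $\fJ=P$ by Lemma \ref{dual}(2). This proves (1).

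For (2), the ideal $P\cap C$ is $\Lambda$-prime. In a separable C*-algebra every $\Lambda$-prime ideal has the form $\bigcap_\lambda\lambda Q$ with $Q$ primitive \cite[Lemma 2.5]{EL}. Now apply Lemma \ref{dual}(2).
\end{proof}

\section{Filters, stabilizers, and the primitive ideals of $\cT[R]$}

Let $R$ be any integral domain, with unit group $R^*$. Put $\Gamma=K^*$ and $G=K\rtimes\Gamma$, with product $(x,a)(y,b)=(x+ay,ab)$. Following \cite{Li}, we call the fractional ideals in
\[
\I=\{a_1R\cap\dots\cap a_nR:\ n\ge1,\ a_i\in K^*\}
\]
\emph{constructible}. They are all nonzero. For $I\in\I$ and $x\in K$, let $e_{x+I}\in\ell^\infty(G)$ be the indicator function of $(x+I)\times(I\setminus\{0\})$. These projections multiply as the cosets intersect. Their closed span $D=C_0(\Omega)$ is the C*-algebra generated by the left translates of $e_R$. We put
\[
B=D\rtimes K,\qquad A=D\rtimes G=B\rtimes\Gamma .
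\]

The algebra $\cT[R]$ is the full corner $e_RAe_R$. This is shown in \cite[\S2]{Li} for countable $R$, and countability is not needed. Indeed, the natural representation of $A$ on $\ell^2(G)$ is faithful, because taking diagonal parts implements the canonical expectation. The corner is generated by the operators $e_Ru_ge_R$. Writing $g=p^{-1}q$ with $p,q\in\rxrx$, we have $e_Ru_ge_R=(u_pe_R)^*(u_qe_R)$, and the $u_pe_R$ are the generators of $\cT[R]$. From now on we identify the ideals of $\cT[R]$ with those of $A$. We call $e_RD$ the \emph{diagonal} of $\cT[R]$.

We shall use the following theorem of B.~H.~Neumann \cite{Neu}, much as Li uses a covering result in his study of independence: \emph{if a group is covered by finitely many cosets of subgroups, then it is covered by those among them whose subgroups have finite index.}

A \emph{filter} is a nonempty set $\F\subseteq\I$ closed under finite intersections and under passage to larger members of $\I$. It is \emph{prime} if, whenever a member of $\F$ is a finite union of constructible ideals, one of these lies in $\F$. Let $X$ be the set of prime filters, and put $N(\F)=\bigcap_{I\in\F}I$.

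A point $\omega\in\Omega$ is determined by the cosets on whose projections it takes the value $1$. These cosets form a family $\{z_I+I:I\in\F\}$, where $\F$ is a filter and $z_J\in z_I+I$ for $J\subseteq I$. We write $(\F,z)$ for the family $\{z+I:I\in\F\}$. Thus $(x,a)(\F,z)=(a\F,x+az)$.

\begin{lemma}\label{points}
The family $(\F,z)$ is a point of $\Omega$ if and only if $\F$ is prime. Every point of $\Omega$ has the same $K$-orbit closure as some $(\F,0)$.
\end{lemma}

\begin{proof}
The points of $\Omega$ are the nonzero pointwise limits of evaluations at elements of $G$. Let $\F$ be prime, and let finitely many cosets be given. There is $b\in K^*$ lying in exactly those of the ideals involved that belong to $\F$. Evaluation at $(z,b)$ agrees with $(\F,z)$ on the given cosets, so $(\F,z)\in\Omega$.

Conversely, let $\omega=\{z_I+I:I\in\F\}\in\Omega$, and suppose $I=\bigcup_jJ_j\in\F$. By Neumann's theorem we may assume that each $J_j$ has finite index in $I$. Then $e_{z_I+I}$ is dominated by the finite sum of the projections of the cosets of the $J_j$ in $z_I+I$. So some $J_j$ lies in $\F$, and $\F$ is prime. Finally, $(\F,z_I)\to\omega$ and $(-z_I,1)\omega\to(\F,0)$ as $I$ decreases through $\F$.
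\end{proof}

We give $X$ the topology with basis
\[
V(I;J_1,\dots,J_n)=\{\F\in X: I\in\F,\ J_1,\dots,J_n\notin\F\},
\]
where $n\ge0$ and the $J_i$ are constructible subideals \emph{of finite index} in $I\in\I$. The group $\Gamma$ acts on $X$ by homeomorphisms.

The point $(\F,0)$ has a base of neighbourhoods in $\Omega$ of the form
\[
U=\{\omega:\ \omega(e_I)=1,\ \omega(e_{x_j+J_j})=0\text{ for }j=1,\dots,n\},
\]
where $I\in\F$, $J_j\in\I\setminus\F$ and $x_j+J_j\subseteq I$. We call these \emph{basic}. Explicitly,
\begin{equation}\label{inU}
(\F',z)\in U\iff I\in\F',\quad z\in I,\quad\text{and }z\notin x_j+J_j\text{ whenever }J_j\in\F'.
\end{equation}

\begin{lemma}\label{compare}
Let $\F\in X$.
\begin{enumerate}
\item For each $V=V(I;J_1,\dots,J_n)$ containing $\F$ there is a basic neighbourhood $U$ of $(\F,0)$ such that $(\F',z)\in U$ if and only if $\F'\in V$ and $z\in I$.
\item For each basic neighbourhood $U$ of $(\F,0)$ there are $V=V(I;\dots)$ containing $\F$ and a nonempty set $W\subseteq I$ such that $(\F',z)\in U$ for all $\F'\in V$ and $z\in W$. If $R$ is not a field, $W$ can be taken infinite.
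\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use all the cosets of the $J_i$ in $I$. For (2), define $V$ by those $J_j$ that have finite index in $I$, and obtain $W$ by removing the remaining cosets $x_j+J_j$ from $I$. By Neumann's theorem $W\neq\emptyset$. If $R$ is not a field, then points are cosets of a subgroup of infinite index, so $W$ is infinite.
\end{proof}

Let $Y$ be the set of pairs $y=(\F,\chi)$, where $\F\in X$ and $\chi$ is a character of the discrete additive group $N(\F)$. The group $\Gamma$ acts on $Y$ by $a(\F,\chi)=(a\F,\chi(a^{-1}\cdot))$, with stabilizers $\Gamma_y$. Since $N(\F)$ is the stabilizer of $(\F,0)$ in $K$, the triple $((\F,0),N(\F),\chi)$ is a sharp datum for the action of $K$. Let $Q_y\in\Prim B$ be the corresponding kernel.

\begin{lemma}\label{primB}
The map $y\mapsto Q_y$ is injective and $\Gamma$-equivariant. In the topology which it induces on $Y$, a neighbourhood base at $y=(\F,\chi)$ is formed by the sets
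\begin{equation}\label{nbhd}
\{(\F',\chi'):\ \F'\in V,\ |\chi'(x)-\chi(x)|<\eps\text{ for }x\in T\cap N(\F')\},
\end{equation}
where $V\ni\F$ is a basic open set, $T\subseteq N(\F)$ is finite, and $\eps>0$. Every ideal of $B$ is an intersection of ideals $Q_y$. If $R$ is countable, then $Y\cong\Prim B$.
\end{lemma}

\begin{proof}
Equivariance is clear. By Proposition \ref{closure} and Lemma \ref{compare}, $Q_y$ contains $\bigcap_{y'\in E}Q_{y'}$ if and only if $E$ meets every set \eqref{nbhd}. This describes the topology. If $Q_y=Q_{y'}$, the sets $V(I)$ show that the two filters agree, and then the characters agree too.

The dual action of $\widehat K$ multiplies $\chi$ by the restriction of a character of $K$, so it permutes the $Q_y$. The ideal $Q_y\cap D$ consists of the functions vanishing on the $K$-orbit of $(\F,0)$. The last two assertions now follow from Lemma \ref{points} and Corollary \ref{enough}.
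\end{proof}

For $y=(\F,\chi)\in Y$ and $\tau\in\widehat\Gamma$, consider the datum for $G$ given by
\[
d(y,\tau)=\big((\F,0),\ N(\F)\rtimes\Gamma_y,\ (x,a)\mapsto\chi(x)\tau(a)\big).
\]
It is sharp. Indeed, an element $(x,a)$ fixing $(\F,0)$ with $a\notin\Gamma_y$ normalizes $N(\F)$ and moves $\chi$. We write $P(y,\tau)$ for the corresponding primitive ideal of $A$, or of $\cT[R]$. Decomposing the induced representation along $\Gamma/\Gamma_y$ gives
\begin{equation}\label{restrict}
P(y,\tau)\cap B=\bigcap_{\gamma\in\Gamma}Q_{\gamma y}.
\end{equation}
The orbit of $P(y,1)$ under the dual action of $\widehat\Gamma$ is $\{P(y,\tau):\tau\in\widehat\Gamma\}$.

The translate of $d(y,\tau)$ by $(z,\gamma)=(z,1)(0,\gamma)$ is the translate of $d(\gamma y,\tau)$ by $(z,1)$, and $(z,1)^{-1}(x,a)(z,1)=(x+(a-1)z,a)$. Proposition \ref{closure} therefore takes the following form.

\begin{lemma}\label{criterion}
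Let $y=(\F,\chi)$, $\tau\in\widehat\Gamma$ and $E\subseteq Y\times\widehat\Gamma$. Then $P(y,\tau)\supseteq\bigcap_{(y',\tau')\in E}P(y',\tau')$ if and only if the following holds.
\begin{itemize}
\item[(C)] For every basic neighbourhood $U$ of $(\F,0)$, every finite $T\subseteq N(\F)\rtimes\Gamma_y$ and every $\eps>0$, there are $(y',\tau')\in E$, a translate $(\F',\chi')$ of $y'$ under $\Gamma$, and $z\in K$, such that $(\F',z)\in U$ and
\[
|\chi'(x+(a-1)z)\,\tau'(a)-\chi(x)\,\tau(a)|<\eps
\]
for all $(x,a)\in T$ with $a\in\Gamma_{y'}$ and $x+(a-1)z\in N(\F')$.
\end{itemize}
\end{lemma}

By \eqref{inU}, condition (C) is expressed entirely in terms of ideals of $R$ and characters. It remains to see how much of $\tau$ is remembered. For $y=(\F,\chi)$ and $I\in\F$, define the congruence subgroups
\[
H_I(y)=\{a\in\Gamma:\ aI=I,\ (a-1)I\subseteq\ker\chi\},\qquad H(y)=\bigcup_{I\in\F}H_I(y).
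\]
Here $\ker\chi$ is a subgroup of $N(\F)$. If $a\in H_I(y)$ and $J\subseteq I$ lies in $\F$, then $(a^{\pm1}-1)J\subseteq N(\F)\subseteq J$, so $aJ=J$. It follows that $H_I(y)\subseteq H_J(y)$ and that $H(y)$ is a subgroup of $\Gamma_y$. Clearly $H(\gamma y)=H(y)$ for $\gamma\in\Gamma$.

\begin{lemma}\label{forget}
If $\tau$ and $\tau'$ agree on $H(y)$, then $P(y,\tau)=P(y,\tau')$.
\end{lemma}

\begin{proof}
Write $y=(\F,\chi)$, $N=N(\F)$ and $\sigma=\tau\overline{\tau'}$. By symmetry it suffices to check (C) for $E=\{(y,\tau')\}$. Let $U,T,\eps$ be given. Let $T_0$ be the set of second coordinates of elements of $T$. Let $\Lambda$ consist of those $a$ in the group generated by $T_0$ that act trivially on $I/N$ for some $I\in\F$. Then $\Lambda$ is a subgroup, and it is finitely generated. We can therefore choose $I\in\F$ such that $\Lambda$ acts trivially on $I/N$ and, by \eqref{inU}, such that $(\F,z)\in U$ for all $z\in I$.

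Put $\beta(z)(a)=\chi((a-1)z)$ for $z\in I$ and $a\in\Lambda$. We have
\[
(ab-1)z=(a-1)z+(b-1)z+(a-1)(b-1)z,
\]
and the last term lies in $(a-1)N\subseteq\ker\chi$. So $\beta\colon I\to\widehat\Lambda$ is a homomorphism. The annihilator of $\beta(I)$ in $\Lambda$ lies in $H_I(y)$, where $\sigma$ is trivial. Hence $\sigma|_\Lambda$ belongs to the compact group $\overline{\beta(I)}$. It follows that finitely many translates of
\[
W=\{z\in I:\ |\beta(z)(a)-\sigma(a)|<\eps\text{ for }a\in T_0\cap\Lambda\}
\]
cover $I$.

For $a\in T_0\setminus\Lambda$, the subgroup $L_a=\{z\in I:(a-1)z\in N\}$ has infinite index in $I$. Otherwise $((a-1)I+N)/N$ would be finite, so some $J\in\F$ would satisfy $J\cap(a-1)I\subseteq N$. Since $a\F=\F$, the ideal $I'=I\cap J\cap a^{-1}J$ would lie in $\F$, and $(a-1)I'\subseteq N$ would give $a\in\Lambda$.

By Neumann's theorem there is thus $z\in W$ outside all these $L_a$. If $(x,a)\in T$ and $x+(a-1)z\in N$, then $a\in\Lambda$, and $\chi(x+(a-1)z)\tau'(a)=\chi(x)\beta(z)(a)\tau'(a)$ is within $\eps$ of $\chi(x)\tau(a)$.
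\end{proof}

We write $\OO(y)$ for the \emph{quasi-orbit} of $y$, the set of points of $Y$ having the same $\Gamma$-orbit closure as $y$. The group $H(y)$ may vary within a quasi-orbit $\OO$, and we put
\[
H(\OO)=\bigcap_{y\in\OO}H(y).
\]
This group plays the role of the essential isotropy in \cite{CN1}.

\begin{lemma}\label{generic}
If $R$ is countable, every quasi-orbit $\OO$ contains a point $y_0$ with the following properties.
\begin{enumerate}
\item $H(y_0)=H(\OO)$.
\item If $y\in\OO$ and $P(y_0,\tau_0)=P(y,\tau)$, then $\tau$ and $\tau_0$ agree on $H(\OO)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{primB}, $\overline\OO$ is the primitive ideal space of a separable C*-algebra, hence a second countable Baire space \cite[3.3.4 and 3.4.13]{Dix}. The points with dense orbit, which form $\OO$, are therefore comeagre in $\overline\OO$.

For each $x\in K$, the set $\{(\F,\chi):x\in\ker\chi\}$ is closed by \eqref{nbhd}. Hence, for $I\in\I$ and $a\in\Gamma$, the set
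\[
Y_{I,a}=\{y=(\F,\chi)\in\overline\OO:\ I\in\F,\ a\in H_I(y)\}
\]
is locally closed. Its non-interior points, relative to $\overline\OO$, form a nowhere dense set. There are countably many pairs $(I,a)$, so some $y_0=(\F_0,\chi_0)\in\OO$ is interior to every $Y_{I,a}$ containing it.

Let $a\in H_I(y_0)$ and $y\in\OO$. Some translate of $y$ lies in $Y_{I,a}$, so $a\in H(y)$. This proves (1).

For (2), choose a neighbourhood \eqref{nbhd} of $y_0$, given by $V=V(I';\dots)$, $T_1$ and $\eps_1$, whose intersection with $\overline\OO$ lies in $Y_{I,a}$. We may assume $I'\subseteq I$. Apply (C) with $U$ from Lemma \ref{compare}(1), with $T=(T_1\times\{1\})\cup\{(0,a)\}$, and with any $\eps<\eps_1$. We obtain $z\in I$ and a translate $(\F',\chi')$ of $y$ lying in the chosen neighbourhood, hence in $Y_{I,a}$. Then $a\in\Gamma_y$ and $(a-1)z\in\ker\chi'$, so (C) gives $|\tau(a)-\tau_0(a)|<\eps$.
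\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $R$ be an integral domain.
\begin{enumerate}
\item Every ideal of $\cT[R]$ is an intersection of primitive ideals $P(y,\tau)$, with $y\in Y$ and $\tau\in\widehat{K^*}$.
\item $P(y,\tau)$ lies in the Jacobson closure of $\{P(y',\tau'):(y',\tau')\in E\}$ if and only if \textup{(C)} holds. Thus \textup{(C)} defines a closure operation on $Y\times\widehat{K^*}$ whose closed sets correspond bijectively, reversing inclusions, to the ideals of $\cT[R]$.
\item If $R$ is countable, then $P(y,\tau)\mapsto(\OO(y),\tau|_{H(\OO(y))})$ is a well-defined bijection
\[
\Prim\cT[R]\longrightarrow\bigsqcup_{\OO}\widehat{H(\OO)},
\]
where $\OO$ runs over the quasi-orbits of $K^*$ on $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{primB} and \eqref{restrict}, Corollary \ref{enough} applies to $A=B\rtimes\Gamma$ and the set of all $P(y,\tau)$. This gives (1), and shows that for countable $R$ there are no other primitive ideals. Part (2) follows from (1) and Lemma \ref{criterion}.

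By \eqref{restrict}, $P(y,\tau)$ determines $\OO=\OO(y)$. Choose $y_0\in\OO$ as in Lemma \ref{generic}. By \eqref{restrict} and Lemma \ref{dual}(2) we have $P(y,\tau)=P(y_0,\tau_0)$ for some $\tau_0$. Lemma \ref{generic} shows that $\tau$ and $\tau_0$ agree on $H(y_0)$, so $P(y,\tau)=P(y_0,\tau)$ by Lemma \ref{forget}. By the same two lemmas, $P(y_0,\tau)$ determines and is determined by $\tau|_{H(\OO)}$. Every character of $H(\OO)$ extends to $\Gamma$, which completes the proof of (3).
\end{proof}

\section{Quasi-orbits of filters, valuations, and orders}

Let $\cP$ be the set of maximal ideals of $R$ that are constructible and have finite residue field. A nonzero maximal ideal is constructible exactly when it is the annihilator of an element of $K/R$. For Noetherian $R$, therefore, $\cP$ consists of the maximal ideals $\m$ such that $R/\m$ is finite and $R_\m$ has depth one.

For finite $F\subseteq\cP$, let $S_F$ be the set of $s\in R^\times$ lying in no member of $F$, and let $R_F=S_F^{-1}R$. In particular $R_\emptyset=K$. We consider the condition
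\begin{equation}\label{condF}\tag{F}
(R:R_F)=\bigcap_{s\in S_F}sR=0\qquad\text{for every finite }F\subseteq\cP .
\end{equation}
For $F=\emptyset$ it says that $R$ is not a field. We write $\F_R=\{I\in\I:I\supseteq R\}$, which is a prime filter.

\begin{lemma}\label{support}
Let $V=V(I;J_1,\dots,J_n)$, and let $F$ be the union of the supports of the finite $R$-modules $I/J_i$. Then $F$ is a finite subset of $\cP$, and $sV\subseteq V$ for all $s\in S_F$.
\end{lemma}

\begin{proof}
The support of $I/J_i$ consists of finitely many maximal ideals with finite residue fields. Each is the annihilator of an element $c+J_i$, so it equals $R\cap c^{-1}J_i\in\I$. An element $s\in S_F$ acts bijectively on $I/J_i$, so $I\cap s^{-1}J_i=J_i$. For $\F\in V$ it follows that $J_i\notin s\F$. Also $I\in s\F$, because $sI\subseteq I$.
\end{proof}

For $E\subseteq Y\times\widehat\Gamma$, let $X_E$ be the set of $\Gamma$-translates of the filters occurring in $E$, and put $\fJ_E=\bigcap_{(y',\tau')\in E}P(y',\tau')$.

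\begin{lemma}\label{nochar}
Suppose $R$ is not a field, and let $y=(\F,\chi)$. If $P(y,\tau)\supseteq\fJ_E$, then $\F\in\overline{X_E}$. The converse holds if $N(\F)=0$ or if $R$ satisfies \eqref{condF}.
\end{lemma}

\begin{proof}
The first assertion follows from (C) and Lemma \ref{compare}(1). For the converse let $U$ and $T$ be given, and take $V=V(I;\dots)$ and an infinite $W$ as in Lemma \ref{compare}(2). Choose $z\in W$ such that
\[
T'=\{x+(a-1)z:\ (x,a)\in T,\ (x,a)\ne(0,1)\}
\]
does not contain $0$. Condition (C) holds vacuously once we find $\F'\in V\cap X_E$ with $N(\F')\cap T'=\emptyset$.

If $N(\F)=0$, choose $J\in\F$ disjoint from $T'$ and take $\F'\in V\cap V(J)\cap X_E$. If \eqref{condF} holds, take $F$ from Lemma \ref{support}. Since $I$ lies in a principal fractional ideal, $\bigcap_{s\in S_F}sI=0$, so $sI\cap T'=\emptyset$ for some $s\in S_F$. Take $\F'=s\F''$ for any $\F''\in V\cap X_E$.
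\end{proof}

\begin{theorem}\label{free}
The ideals of $\cT[R]$ are determined by their intersections with the diagonal if and only if $R$ satisfies \eqref{condF}. In that case $P((\F,\chi),\tau)$ depends only on $\F$, and the ideal lattice of $\cT[R]$ is isomorphic to the lattice of $K^*$-invariant open subsets of $X$. If moreover $R$ is countable, then $\Prim\cT[R]$ is homeomorphic to the quasi-orbit space of $K^*$ on $X$.
\end{theorem}

\begin{proof}
Assume \eqref{condF}. By Theorem \ref{main} and Lemma \ref{nochar}, $\fJ_E\mapsto\overline{X_E}$ is a well-defined order-reversing bijection from the ideals onto the closed invariant subsets of $X$, and the last three assertions follow. The ideal $\fJ_E\cap D$ corresponds to the closure of $\{(\F',z):\F'\in X_E,\ z\in K\}$. By Lemma \ref{compare}, this closure contains $(\F,0)$ exactly when $\F\in\overline{X_E}$. So $\fJ_E$ is determined by the invariant ideal $\fJ_E\cap D$, and hence by $\fJ_E\cap e_RD$.

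Conversely, suppose $0\neq x\in(R:R_F)$ with $F=\{\m_1,\dots,\m_n\}$. Put $V=V(R;\m_1,\dots,\m_n)$, a neighbourhood of $\F_R$. If $J\in\F'\in V$, then $J\cap R$ lies in no $\m_i$, so it meets $S_F$ by prime avoidance, and $x\in J$. Thus $x\in N(\F')$ for all $\F'\in V$. Choose $\chi\in\widehat R$ with $\chi(x)\ne1$. Then (C) fails for $((\F_R,\chi),1)$ and $E=\{((\F_R,1),1)\}$, as one sees by taking $T=\{(x,1)\}$ and $U$ from Lemma \ref{compare}(1). The two primitive ideals are therefore different, although they have the same intersection with $D$.
\end{proof}

\begin{corollary}\label{simple}
$\cT[R]$ is simple if and only if $R$ is not a field and $\cP=\emptyset$. In particular, for a Noetherian domain $R$ that is not a field, $\cT[R]$ is simple if and only if $R_\m$ has depth at least two for every maximal ideal $\m$ of finite index.
\end{corollary}

\begin{proof}
If $R$ is not a field and $\cP=\emptyset$, then \eqref{condF} holds. By Lemma \ref{support} the nonempty basic open sets are the $V(I)$, and every orbit meets each of them. Conversely, simplicity implies \eqref{condF} by Theorem \ref{free}. If $\m\in\cP$, the nonempty open set $V(R;\m)$ misses the fixed point $\I\in X$, so $X$ has a nontrivial invariant open subset.
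\end{proof}

\begin{remark}\label{whenF}
(1) Condition \eqref{condF} holds if $R$ is not a field and has zero Jacobson radical. Indeed, let $F\ne\emptyset$, $x\in(R:R_F)$ and $0\ne t\in\bigcap_{\m\in F}\m$. For every $r\in R$ the element $1+rtx$ divides $x$, so it is a unit. Hence $tx$ lies in the radical.

(2) If $R$ is Noetherian or Krull, then $\bigcap_ns^nR=0$ for every nonunit $s$. So \eqref{condF} fails only if $R=R_F$ for some $F$, that is, if $R$ is a field or is semilocal with all its maximal ideals in $\cP$.

(3) In general \eqref{condF} can fail for rings that are not semilocal. For $R=\Z+t\,\Q[t]_{(t)}$ every rational prime generates a member of $\cP$, and $t\in(R:R_F)$ whenever $F\ne\emptyset$.
\end{remark}

We now compute the quasi-orbit space of $X$ under the following hypothesis.
\begin{itemize}
\item[($*$)] $R$ is a Noetherian or Krull domain, not a field, and for each $\m\in\cP$ the ring $R_\m$ is one-dimensional with module-finite integral closure.
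\end{itemize}
For a Krull domain the second part is automatic: $\cP$ is the set of primes of height one and finite index, and each $R_\m$ is a discrete valuation ring.

Under ($*$), the integral closure of $R_\m$ is a semilocal principal ideal domain with finite residue fields. Let $\cV_\m$ be the finite set of normalized valuations of $K$ given by its maximal ideals, and put $\cV=\bigsqcup_{\m\in\cP}\cV_\m$. We give $2^\cV$ the power-cofinite topology, whose basic open sets are $\{\Sigma:\Sigma\cap\Phi=\emptyset\}$ for finite $\Phi\subseteq\cV$. For $\F\in X$ put
\[
Z(\F)=\{v\in\cV:\ \sup\nolimits_{I\in\F}\min v(I)=\infty\}.
\]

\begin{proposition}\label{valuations}
Assume \textup{($*$)}. Then $Z$ induces a homeomorphism from the quasi-orbit space of $X$ onto $2^\cV$. If $Z(\F)\ne\emptyset$, then $N(\F)=0$.
\end{proposition}

\begin{proof}
The constructible ideals contained in a given one satisfy the ascending chain condition, since they are divisorial. So for $I,L\in\I$ and a multiplicative set $S\subseteq R^\times$ we have
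\begin{equation}\label{acc}
I\cap S^{-1}L=I\cap s^{-1}L\quad\text{for some }s\in S.
\end{equation}
For $\m\in\cP$, let $\mathbb A_\m=\prod_{v\in\cV_\m}K_v$ be the product of the completions, and let $\hat I_\m$ be the closure of $I$ in $\mathbb A_\m$. The ring $R_\m$ contains a nonzero ideal of its integral closure. Hence $\hat I_\m$ is compact and open, and $\hat I_\m\cap K=I_\m$.

If $\F$ is prime, there is an ultrafilter $\cU$ on $K^*$ such that $\F=\{I\in\I:I\setminus\{0\}\in\cU\}$. Conversely, every ultrafilter containing some $I\setminus\{0\}$ defines a prime filter in this way. Let $b_\m\in\mathbb A_\m$ be the limit of $\cU$, which exists by compactness. We call $b=(b_v)_{v\in\cV}$ an \emph{adele} of $\F$. Then $ab$ is an adele of $a\F$. If $I\in\F$, then $b_\m\in\hat I_\m$ for all $\m$. If in addition $J\in\I$ has finite index in $I$, then $J$ is the intersection of $I$ with the $J_\m$ for $\m$ in the support of $I/J$, and therefore
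\begin{equation}\label{test}
J\in\F\iff b_\m\in\hat J_\m\text{ for all $\m$ in the support of }I/J.
\end{equation}

\emph{Step 1: $Z(\F)=\{v:b_v=0\}$, and $Z$ is continuous.} Fix $v\in\cV_\m$, $I\in\F$ and $n\in\Z$. Choose $k$ such that $\hat R_\m$ contains every $\xi$ with $w(\xi_w)\ge k$ for all $w\in\cV_\m$. Choose $c\in K^*$ with $v(c)=n$ and $w(c)\le\min w(I)-k$ for the other $w\in\cV_\m$. The ideal $J=I\cap cR_\m$ is constructible by \eqref{acc}, and $I/J$ is finite with support in $\{\m\}$.

Let $\F'$ be any prime filter containing $I$, with adele $b'$. By \eqref{test}, $J\in\F'$ if and only if $b'_\m\in c\hat R_\m$. This holds if $b'_v=0$, and fails if $v(b'_v)<n$. So if $b_v=0$, then $J\in\F$ for every $n$, whence $v\in Z(\F)$ and $N(\F)=0$. If $b_v\neq0$, then $\min v(I')\le v(b_v)$ for all $I'\in\F$, so $v\notin Z(\F)$. In that case, for $n>v(b_v)$, the set $V(I;J)$ is a neighbourhood of $\F$ on which $b'_v\ne0$.

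\emph{Step 2: for every basic open $V\ni\F$ there is a finite $\Phi\subseteq\cV\setminus Z(\F)$ such that each $\F'$ with $Z(\F')\cap\Phi=\emptyset$ has a translate in $V$.} Write $V=V(I;J_1,\dots,J_n)$ and take $F$ from Lemma \ref{support}. A subscript $F$ on an adele or a closure will denote the components at all $\m\in F$. The set $W=\hat I_F\setminus\bigcup_i(\hat J_i)_F$ is open and stable under $S_F$, and it contains $b_F$ by \eqref{test}. Let $\Phi$ be the set of $v\in\bigcup_{\m\in F}\cV_\m$ with $b_v\neq0$.

If $\F'$ has adele $b'$ and $Z(\F')\cap\Phi=\emptyset$, then $b_F$ is a multiple of $b'_F$. By weak approximation, $ab'_F\in W$ for some $a\in K^*$. Replacing $\F'$ by $a\F'$, we may assume $b'_F\in W$. The ultrafilter of $\F'$ then contains the nonzero elements of $\bigcap_{\m\in F}I_\m=S_F^{-1}I$. Apply \eqref{acc} to $I'\cap S_F^{-1}I$, for any $I'\in\F'$. This gives $s\in S_F$ with $s^{-1}I\in\F'$, that is, $I\in s\F'$. Since $sb'_F\in W$, no $J_i$ lies in $s\F'$. Thus $s\F'\in V$.

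\emph{Step 3: $Z$ is onto.} Given $\Sigma\subseteq\cV$, choose $b\in\prod_{\m\in\cP}\hat R_\m$ vanishing exactly on $\Sigma$. By the Chinese remainder theorem $R^\times$ is dense in this product. An ultrafilter on $R^\times$ converging to $b$ gives a prime filter with adele $b$.

So $Z$ is invariant, continuous and surjective, and by Step 2 every invariant open subset of $X$ is the preimage of an open set. As $2^\cV$ is $T_0$, the proposition follows.
\end{proof}

For $\chi\in\widehat R$, the \emph{conductor} $\fb(\chi)$ is the largest ideal of $R$ contained in $\ker\chi$. For an ideal $\fb$, put $R^*_\fb=R^*\cap(1+\fb)$. Let $\Theta$ be the topological disjoint union of the compact groups $\widehat{R^*_\fb}$, where $\fb$ runs over the nonzero conductors, including $\fb=R$.

\begin{theorem}\label{explicit}
Let $R$ satisfy \textup{($*$)}; it need not be countable.
\begin{enumerate}
\item Unless $R$ is semilocal with all its maximal ideals in $\cP$, the map $Z(\F)\mapsto P((\F,1),1)$ is a homeomorphism $2^\cV\cong\Prim\cT[R]$.
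\item In the remaining case, $\Prim\cT[R]=2^\cV\sqcup\Theta$ as a set, with $\emptyset\in2^\cV$ corresponding to the zero ideal. Its proper closed subsets are the closed subsets of $2^\cV\setminus\{\emptyset\}$ and the sets $(2^\cV\setminus\{\emptyset\})\cup C$ with $C\subseteq\Theta$ compact.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Remark \ref{whenF}(2), Theorem \ref{free} and Proposition \ref{valuations}, the ideals correspond to the closed subsets of $2^\cV$. Primitive ideals are prime, so they correspond to irreducible closed sets. Such a set is the closure of one point, namely the intersection of its members. Hence every primitive ideal is of the stated form.

(2) Now $\cV$ is finite, and $R$ is a one-dimensional Noetherian ring whose nonzero ideals have finite index. Fix $t\ne0$ in its Jacobson radical. The basic open set defined by $R$ and its maximal ideals is $\{\F_R\}$, since an ideal lying in no maximal ideal is $R$. By Proposition \ref{valuations}, the filters with $Z(\F)=\emptyset$ are therefore the translates of $\F_R$. If $Z(\F)=\Sigma\ne\emptyset$, then $N(\F)=0$. By Lemma \ref{nochar}, the ideal $P((\F,1),\tau)$ then depends only on $\Sigma$, and it contains $\fJ_E$ if and only if $\Sigma\supseteq Z(\F')$ for some $\F'\in X_E$.

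It remains to consider the ideals $P(\chi,\tau):=P((\F_R,\chi),\tau)$ with $\chi\in\widehat R$. The stabilizer of $(\F_R,\chi)$ is $R^*_{\fb(\chi)}$, and $(\F_R,0)$ is isolated in $\Omega$. So (C) says that $P(\chi,\tau)\supseteq\fJ_E$ if and only if, for every finite $T\subseteq R\rtimes R^*_{\fb(\chi)}$ and $\eps>0$, some member of $E$ has a translate $((\F_R,\chi'),\tau')$ with
\begin{equation}\label{semilocal}
|\chi'(x)\tau'(a)-\chi(x)\tau(a)|<\eps\quad\text{for all }(x,a)\in T\text{ with }a\in R^*_{\fb(\chi')}.
\end{equation}

If $\fb=\fb(\chi)\neq0$, then $r\mapsto\chi(r\,\cdot)$ is an injection of the finite ring $R/\fb$ into its dual group, hence a bijection. The characters with conductor $\fb$ correspond to the units of $R/\fb$, which lift to $R^*$ because $R$ is semilocal. So these characters form one finite $R^*$-orbit. By \eqref{semilocal}, the ideals $P(\chi,\tau)$ with $\fb(\chi)\ne0$ are parametrized by $\Theta$. Moreover, if $E$ involves only finitely many conductors, all nonzero, then its closure among the $P(\chi,\tau)$ is its closure in $\Theta$.

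Suppose instead that $E$ involves infinitely many conductors, or the conductor $0$. We claim that $\fJ_E=0$. A nonzero element of $R$ lies in only finitely many ideals, so every finite subset of $R^\times$ is disjoint from some conductor occurring in $E$. Given $\chi,\tau,T,\eps$, let $O$ be the open set of characters within $\eps$ of $\chi$ at the first coordinates of $T$. Choose a real trigonometric polynomial $f(\kappa)=\sum_{x\in T_0}c_x\kappa(x)$ on $\widehat R$, with $c_0>0$ and $f\le0$ outside $O$. Choose $\chi'$ occurring in $E$ whose conductor contains no $tx$ with $0\neq x\in T_0$, and no $a-1$ with $(x,a)\in T$ and $a\ne1$.

The closure $L$ of the group $\{\chi'(rt\,\cdot):r\in R\}$ has annihilator $\{x:tx\in\fb(\chi')\}$. The mean of $f$ over the coset $\chi'L$ is therefore $c_0>0$. Hence $\chi'((1+rt)\,\cdot)\in O$ for some $r\in R$. Since $1+rt$ is a unit, this translate of $\chi'$ satisfies \eqref{semilocal}. Thus $\fJ_E$ lies in every $P(\chi,\tau)$, and by the first paragraph in all the other ideals on our list. This proves the claim.

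Every nonzero ideal of $R$ contains a power of $t$, so only countably many characters have nonzero conductor. As $\widehat R$ is uncountable, the conductor $0$ occurs, and the zero ideal is primitive. We have now found all closed subsets of our list, and they are as stated. Each irreducible one is the closure of a point, so by Theorem \ref{main}(1) the list is all of $\Prim\cT[R]$.
\end{proof}

Part (1) contains \cite[Theorem 3.6]{EL} and \cite[Theorem 1.2]{Li}, and part (2) covers the Krull domains, other than fields, that are excluded in the latter. We single out the following case.

\begin{corollary}\label{orders}
Let $R$ be an order in a number field, or more generally a subring of finite index in a ring of $S$-integers of a global field, with $S$ finite, nonempty and containing the archimedean places. Then $\Prim\cT[R]$ is canonically homeomorphic to the power set of the set of nonzero primes of the integral closure of $R$, with the power-cofinite topology.
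\end{corollary}

\begin{proof}
The ring $R$ is Noetherian and one-dimensional, with module-finite integral closure and infinitely many maximal ideals. All of these lie in $\cP$. Apply Theorem \ref{explicit}(1).
\end{proof}

For instance, $\Z[\sqrt{-7}]$ has a single prime above $2$, but that prime accounts for two minimal nonzero primitive ideals, because $2$ splits in $\Q(\sqrt{-7})$. In higher dimension the answer need not be a power set at all.

\begin{example}\label{chain}
Let $k$ be a finite field and $n\ge2$. In $\tilde R=k[x,y]$ put $\fa_j=(x^j,y)$ for $0\le j\le n$, and let $\fc=\fa_n$ and $R=k+\fc$. We show that \emph{$\cT[R]$ has exactly $n+2$ ideals, and they form a chain}. Condition \eqref{condF} holds by Remark \ref{whenF}(1), so we must find the invariant open subsets of $X$.

Up to a scalar, a constructible ideal is $(R:M)$ for a finite set $M\subseteq\tilde R$ with greatest common divisor $1$. Then $\fc\subseteq(R:M)\subseteq\tilde R$. Let $W$ be the $k$-span of the image of $M$ in $\tilde R/\fc=k[x]/(x^n)$, so that $(R:M)/\fc=\{b:bW\subseteq k\}$. This space is the annihilator of $W$ if $W$ contains no unit, it is $ku$ if $W=ku^{-1}$ for a unit $u$, and it is $0$ otherwise. Hence the constructible ideals are the scalar multiples of the $\fa_j$ and of the ideals $R_u=ku+\fc$. Since $\tilde R/f\tilde R$ is infinite for nonconstant $f$, the constructible subideals of finite index in one of these ideals are again among the $\fa_j$ and $R_u$.

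No prime filter contains $\fa_0=\fa_1\cup\bigcup_uR_u$ without containing one of these smaller ideals. So the translates of the sets
\[
V(R_u;\fc),\qquad V_j=V(\fa_j;\fa_{j+1})\quad(1\le j<n),\qquad V_n=V(\fc)
\]
form a basis of $X$. Multiplication by a lift of $u'u^{-1}$ maps $V(R_u;\fc)$ into $V(R_{u'};\fc)$, so these sets have the same saturation as $V_0=V(R;\fc)$. Multiplication by $x$ maps $V_j$ into $V_{j+1}$. Thus the nonempty invariant open sets are $\Gamma V_0\subseteq\dots\subseteq\Gamma V_n=X$.

These inclusions are strict. For $1\le j\le n$, the filter generated by $\fa_j$ is prime by Neumann's theorem, and it lies in $V_j$. If $a\fa_j\subseteq\tilde R$, then $a\in\tilde R$, so $a\fa_j\subseteq\fa_j$. Together with $\fa_1\cap R=\fc$, this shows that no translate of the filter lies in $V_{j-1}$. Hence $\Prim\cT[R]$ is a chain of $n+1$ points.
\end{example}

\begin{remark}
For uncountable $R$, Theorem \ref{main} determines all the ideals of $\cT[R]$ and the inclusions between them. We do not know whether every primitive ideal is then a single $P(y,\tau)$, although Theorem \ref{explicit} shows that this is so under ($*$).
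\end{remark}

\end{document}
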